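\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\DLLUP}{\textnormal{\textsc{DLL-L-UP}}}
\newcommand{\UNSAT}{\textnormal{\texttt{UNSAT}}}
\newcommand{\CC}{\mathit{CC}}
\newcommand{\IC}{\mathit{IC}}

\title{A Short Proof that Resolution Trees with Input Lemmas\\
Characterize DLL Algorithms with Clause Learning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Buss, Hoffmann and Johannsen showed that non-greedy DLL algorithms which
learn clauses by unit propagation are polynomially equivalent to regular
w-resolution trees with input lemmas (regWRTI). A shorter proof is given, with
the same bounds and for arbitrary series-parallel decompositions.

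A single numbering of the conflict graph places all learnable clauses in a
triangular table whose rows are input proofs. One simulation attaches rows of
the table to a branch of the search tree. The other recognizes a given input
proof as the first row of such a table.
\end{abstract}

\section{Introduction}

An unsuccessful run of a DLL algorithm \cite{DLL62} is essentially a tree-like
resolution refutation. SAT solvers strengthen DLL by clause learning
\cite{MSS96}, and one would like a proof system that describes the stronger
algorithms equally well. For algorithms without restarts, Van Gelder
\cite{VG05} proposed pool resolution, and Buss, Hoffmann and Johannsen
\cite{BHJ08} obtained an exact match. They defined the proof system regWRTI and
a general learning algorithm \DLLUP, and proved that regWRTI is equivalent to
the non-greedy form of \DLLUP, which may keep branching when a conflict is
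already available. This correspondence underlies later upper bounds for clause
learning without restarts \cite{BBJ14,BK14}.

That one learned clause has an input proof goes back to Chang \cite{Cha70} and
Beame et al.~\cite{BKS04}. The difficulty in \cite{BHJ08} is that \DLLUP{}
learns many clauses from one conflict, as prescribed by a series-parallel
decomposition of the conflict graph, and all of them must be input-derived in
one regular tree. The original argument builds input proofs by induction along
the decomposition. Each step contains a further iteration, governed by a depth
function that changes from one subgraph to the next. This is done for conflict
clauses and then adapted to induced clauses. Another induction joins the
resulting proofs, again in order of depth, and the converse simulation has its
own inductive construction of subgraphs. Apart from an earlier version in
Hoffmann's thesis \cite{Hof07}, for a different form of the algorithm, we know
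of no other proof.

We replace these constructions by one recurrence. After the definitions in
Sections \ref{sec:prelim} and~\ref{sec:dll}, Section~\ref{sec:table} numbers the
conflict graph once and defines a table of clauses $K(a,b)$. Each entry either
repeats its left neighbor or follows from it by one resolution. Conflict clauses
and induced clauses are both entries of the table, and the decomposition only
cuts the indices into intervals. Section~\ref{sec:forward} writes down the
regWRTI refutation directly, so that its regularity is a comparison of indices.
Section~\ref{sec:converse} obtains the converse from the same recurrence.

Several ingredients are borrowed. The first row of the table is the usual
backward scan of conflict analysis, as formalized by Atserias, Fichte and
Thurley \cite{AFT11}. From \cite{BHJ08} we take the ideas of giving the
induced clauses of a literal their own input proof and of cutting a refutation
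at its maximal input subproofs. Our refutations accordingly resemble theirs; what
is simpler is the way they are constructed and verified. No earlier result is
used without proof.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Propositional logic.}
A clause is a set of literals, $\Box$ is the empty clause, and a formula is a
set of clauses. We fix $n$ variables, normally those of the formula being
refuted, and all proofs and algorithms use only these. An \emph{assignment}
$\alpha$ is identified with the set of literals it makes true. It
\emph{falsifies} a clause $C$ if $\overline l\in\alpha$ for all $l\in C$.

\paragraph{w-resolution.}
For a literal $l$, the \emph{w-resolution} rule derives
$(C_0\setminus\{l\})\cup(C_1\setminus\{\overline l\})$ from $C_0$ and $C_1$. The
variable of $l$ is the \emph{resolution variable}. The inference is a
\emph{resolution} if $l\in C_0$ and $\overline l\in C_1$. In a proof tree, the
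edge from $C_0$ is labeled $\overline l$ and the edge from $C_1$ is labeled $l$;
either may be the left edge. The \emph{size} of a tree is its number of nodes.
A tree is \emph{regular} if no resolution variable occurs twice on a branch. In
that case the labels on the path between a node $v$ and the root form an
assignment $\alpha_v$. The following is a two-way form of
\cite[Theorem~2.4]{BHJ08}.

\begin{lem}\label{lem:false}
In a regular w-resolution tree with arbitrary leaf clauses, the root clause is
$\Box$ if and only if $\alpha_v$ falsifies the clause at $v$ for every leaf $v$.
The same then holds for every node $v$.
\end{lem}

\begin{proof}
An assignment $\alpha$ that leaves $l$ unassigned falsifies
$(C_0\setminus\{l\})\cup(C_1\setminus\{\overline l\})$ if and only if
$\alpha\cup\{\overline l\}$ falsifies $C_0$ and $\alpha\cup\{l\}$ falsifies
$C_1$. The assignment at the root is empty, so it falsifies only $\Box$.
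\end{proof}

\paragraph{Input lemmas.}
An \emph{input proof} is a tree of resolution inferences in which each internal
node has a leaf among its children. A single leaf is an input proof. A node is
\emph{input-derived} if its subtree is an input proof. A \emph{regWRTI
refutation} of $F$ is an ordered regular w-resolution tree with root clause
$\Box$, in which each leaf clause belongs to $F$ or labels an input-derived node
that comes earlier in postorder.

\section{DLL with learning by unit propagation}\label{sec:dll}

This section recalls the algorithm of \cite[Section~4]{BHJ08}.

\subsection{Conflict graphs and learnable clauses}

\begin{defi}\label{def:graph}
A \emph{conflict graph} for $F$ under $\alpha$ is a dag $G$ whose nodes are
$\Box$ and some literals, subject to these conditions.
\begin{enumerate}[(a)]
\setlength{\itemsep}{0pt}
\item Each literal node $l$ is either a \emph{leaf}, which has no predecessors
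and lies in $\alpha$, or is \emph{implied}, in which case its \emph{reason}
$C_l=\{l\}\cup\{\overline w : w\to l\}$ belongs to $F$.
\item The nodes include exactly one complementary pair $x,\overline x$, and
these two are the predecessors of $\Box$.
\item Every literal node has a successor, and $\Box$ has none.
\item An implied node $l$ is unassigned by $\alpha$, unless $\overline l$ is a
leaf.
\end{enumerate}
\end{defi}

Two conventions that are tacit in \cite{BHJ08} are explicit here. First, a node
whose reason is a unit clause counts as implied, as it does in the proof of
Lemma~5.5 there. Second, condition~(d) says that unit propagation does not set
a variable already set by branching. It agrees with the informal description in
\cite{BHJ08}, and the regularity of the refutation in their Theorem~5.3 depends
on it; see also Remark~\ref{rem:d}.

A \emph{subconflict graph} $H$ of $G$ is a subgraph that contains both edges into
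$\Box$ and in which every node has a path to $\Box$. Each of its literal nodes
is either a \emph{leaf of $H$}, with no incoming edges in $H$, or is
\emph{implied in $H$}, meaning that it is implied in $G$ and keeps all its
incoming edges. Thus $H$ is determined by its set of implied nodes, and
$H\subset H'$ means that this set grows strictly. We call $H$ \emph{proper} if no
path in $G$ leads from an implied node of $H$ to a leaf of $H$. The
\emph{conflict clause} of $H$ and the \emph{induced clause} of an implied node
$l$ of $H$ are
\begin{align*}
\CC(H)&=\{\overline w : w \text{ is a leaf of } H\},\\
\IC(l,H)&=\{l\}\cup\{\overline w : w \text{ is a leaf of $H$ with a path to $l$ in } H\}.
\end{align*}

\begin{defi}
A \emph{series-parallel decomposition} of $G$ is a chain of proper subconflict
graphs
\[
H_0\subset H_1\subset\dots\subset H_k=G,\qquad
H_i=H_{i,0}\subset H_{i,1}\subset\dots\subset H_{i,m_i}=H_{i+1}\quad(0\le i<k),
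\]
where $k\ge1$ and $H_0$ has no implied nodes. Its \emph{learnable clauses} are
\begin{enumerate}[$\bullet$]
\setlength{\itemsep}{0pt}
\item $\CC(H_{0,j})$ for $0<j\le m_0$, and
\item $\IC(l,H_{i,j})$ for $0<i<k$ and $0<j\le m_i$, where $l$ is a leaf of $H_i$
but not of $H_{i,j}$.
\end{enumerate}
\end{defi}

Properness enters only through the next observation.

\begin{lem}\label{lem:closed}
A set $I$ of implied nodes of $G$ is the set of implied nodes of a proper
subconflict graph if and only if all successors of nodes in $I$ lie in
$I\cup\{\Box\}$.
\end{lem}

\begin{proof}
Let $I$ be the set of implied nodes of $H$. If an edge from $I$ leaves
$I\cup\{\Box\}$, extend it to a path to $\Box$. The last node of this path
outside $I\cup\{\Box\}$ is a leaf of $H$, so $H$ is not proper. Conversely, if no
such edge exists, the edges ending in $I\cup\{\Box\}$ form a subconflict graph,
and it is proper because paths from $I$ stay in $I\cup\{\Box\}$.
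\end{proof}

\subsection{The algorithm}

A call $\DLLUP(F,\alpha)$ returns $\alpha$ if $\alpha$ satisfies $F$. Otherwise it
takes one of two steps. Clauses added to $F$ are kept for all later calls.
\begin{description}
\setlength{\itemsep}{0pt}
\item[Learn.] Choose a conflict graph for $F$ under $\alpha$ and a
series-parallel decomposition of it. Add any set of its learnable clauses to $F$
and return \UNSAT. (If $\Box\in F$, the call may return \UNSAT{} without a
graph.)
\item[Branch.] Choose an unassigned literal $l$ and recurse on
$\alpha\cup\{l\}$. If the result is \UNSAT, recurse on
$\alpha\cup\{\overline l\}$. Return the last result.
\end{description}
The greedy algorithm must take the first step whenever it can. The
\emph{non-greedy} algorithm is free to take either. The calls of an execution that
returns \UNSAT{} form an ordered binary tree, the \emph{search tree}, with edges
labeled by the literals chosen.

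\section{The equivalence of regWRTI and DLL-L-UP}

Theorems \ref{thm:forward} and~\ref{thm:converse} below are Theorems 5.3 and~5.6
of \cite{BHJ08}. Both follow from Lemma~\ref{lem:table}.

\subsection{The table of a conflict graph}\label{sec:table}

Fix a conflict graph $G$ under $\alpha$ and a series-parallel decomposition of
it. List the implied nodes as $l_0,\dots,l_m$ by going through the graphs
$H_{i,j}$ in increasing order and listing the newly implied nodes of each in
reverse topological order. Put $L_b=\{l_0,\dots,l_b\}$. Then each graph of the
decomposition, other than $H_0$, has some $L_b$ as its set of implied nodes. By
Lemma~\ref{lem:closed}, \emph{indices decrease along edges}.

In particular, the only successor of $l_0$ is $\Box$, so $l_0$ belongs to the
complementary pair. Conditions (b) and~(d) now give:
\begin{equation}\label{eq:fresh}
\text{the variables of $l_1,\dots,l_m$ are distinct and unassigned by $\alpha$.}
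\end{equation}

A \emph{$b$-path} is a path that starts outside $L_b$ and whose intermediate
nodes, if any, lie in $L_b$. For $0\le a\le b\le m$ define
\begin{align*}
K(0,b)&=\{\overline w : \text{there is a $b$-path from $w$ to $\Box$}\},\\
K(a,b)&=\{l_a\}\cup\{\overline w : \text{there is a $b$-path from $w$ to $l_a$}\}
\qquad(a>0).
\end{align*}
If $H$ has implied nodes $L_b$, these clauses are $\CC(H)$ and $\IC(l_a,H)$,
respectively.

\begin{lem}\label{lem:table}
We have $K(a,a)=C_{l_a}$. For $b>a$, the clause $K(a,b)$ equals $K(a,b-1)$ if
$\overline{l_b}\notin K(a,b-1)$, and otherwise it is the resolvent of $K(a,b-1)$
and $C_{l_b}$ on $l_b$.
\end{lem}

\begin{proof}
For $a>0$, the $a$-paths to $l_a$ are the edges into $l_a$. The $0$-paths to
$\Box$ start at $\overline{l_0}$ and at the predecessors of $l_0$. In both cases
$K(a,a)=C_{l_a}$.

Let $b>a$, and consider paths to $l_a$, or to $\Box$ if $a=0$. The $b$-paths that
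avoid $l_b$ are the $(b-1)$-paths that do not start at $l_b$. Since indices
decrease along edges, the remaining $b$-paths consist of an arbitrary edge into
$l_b$ followed by a $(b-1)$-path from $l_b$. Such a $(b-1)$-path exists exactly
when $\overline{l_b}\in K(a,b-1)$. If it does not exist, nothing changes. If it
does, $\overline{l_b}$ is replaced by the negated predecessors of $l_b$. These
form $C_{l_b}\setminus\{l_b\}$, because $\overline{l_b}$ is a node only if it is
$l_0$, which does not precede $l_b$.
\end{proof}

For $0\le i<k$, let \emph{block $i$} be the interval of indices $a$ such that
$l_a$ is implied in $H_{i+1}$ but not in $H_i$. Write $e(a)$ for the last index
in the block of $a$. By Lemma~\ref{lem:table}, the row
\[
K(a,a),\ K(a,a+1),\ \dots,\ K(a,e(a)),
\]
with the idle steps omitted, is an input proof $P_a$ whose leaves are reasons.
It resolves only on $l_{a+1},\dots,l_{e(a)}$, and at most once on each.

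\emph{Every learnable clause occurs in $P_0$ or in some $P_a$ with $a>e(0)$.}
Indeed, $\CC(H_{0,j})$ is $K(0,b)$ for some $b$ in block~$0$. A learnable clause
$\IC(l,H_{i,j})$ has $l$ implied in $H_{i,j}$ but not in $H_i$, so it is $K(a,b)$
for some $a\le b$ in block $i>0$.

\subsection{From DLL-L-UP to regWRTI}\label{sec:forward}

It remains to find a place for each of these rows in the search tree. The last
clause of $P_a$ may mention later blocks, while its resolution variables come
after $a$ in the same block. So we branch on later blocks first, but go forward
within a block.

\begin{thm}\label{thm:forward}
If an execution of $\DLLUP(F,\varnothing)$, greedy or not, returns \UNSAT{} after
$s$ recursive calls, then $F$ has a regWRTI refutation of size at most
$s\cdot n^2$.\footnote{This assumes $s\ge1$ and $n\ge2$. In the other, trivial,
cases $s\cdot n^2$ can be smaller than every refutation, and the proof gives the
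bound $(s+1)(n^2+n+1)$.}
\end{thm}

\begin{proof}
Consider a leaf of the search tree, with assignment $\alpha$. If it returns
because $\Box$ is in the current formula, label it $\Box$. Otherwise, take the
table of its conflict graph and replace the leaf by the following branch. Go
through the blocks $k-1,k-2,\dots,1$, and through the indices of each block in
increasing order. At index $a$, branch on $l_a$: attach $P_a$ along the edge
$\overline{l_a}$, and continue along the edge $l_a$. At the end attach $P_0$.
Figure~\ref{fig:branch} shows an example. Once all leaves are replaced, label
each branching node, old or new, with the w-resolvent of its children. Call the
resulting tree $T$.

By \eqref{eq:fresh}, no variable is branched on twice along a path. The
assignment at the root of an attached $P_a$ is
\[
\alpha\cup\{l_j : j>e(a)\},
\]
together with, if $a>0$, the literal $\overline{l_a}$ and the $l_j$ with $j<a$ in
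the block of $a$. It leaves $l_{a+1},\dots,l_{e(a)}$ unassigned, so $T$ is
regular. It also falsifies $K(a,e(a))$, since a node outside $L_{e(a)}$ is either
a leaf of $G$, and so lies in $\alpha$, or is some $l_j$ with $j>e(a)$.
Lemma~\ref{lem:false}, applied with the roots of the $P_a$ as leaves, shows that
$T$ ends in $\Box$.

Each leaf clause of $T$ is in $F$ or was learned at an earlier leaf of the search
tree. In the second case it occurs in one of the input proofs attached there.
Hence $T$ is a regWRTI refutation.

For the size, $P_0$ has at most $2e(0)+1$ nodes, and for $a>e(0)$ the proof $P_a$
and its branching node have at most $2(m-a+1)$. So each leaf is replaced by at
most $1+\sum_{a=1}^m2(m-a+1)=m^2+m+1$ nodes. As $s\ge1$, we have
$\alpha\ne\varnothing$, and so $m\le n-1$ by \eqref{eq:fresh}. The search tree has
$s/2$ internal nodes and $s/2+1\le s$ leaves. Thus $T$ has size at most
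$s/2+s(n^2-n+1)\le s\cdot n^2$.
\end{proof}

\begin{figure}[t]
\[
\begin{array}{ccccccccc}
\bullet&\xrightarrow{\ \ l_4\ \ }&\bullet&\xrightarrow{\ \ l_5\ \ }&
\bullet&\xrightarrow{\ \ l_2\ \ }&\bullet&\xrightarrow{\ \ l_3\ \ }&P_0\\[2pt]
\phantom{\scriptstyle\overline{l_4}}\big\downarrow{\scriptstyle\overline{l_4}}&&
\phantom{\scriptstyle\overline{l_5}}\big\downarrow{\scriptstyle\overline{l_5}}&&
\phantom{\scriptstyle\overline{l_2}}\big\downarrow{\scriptstyle\overline{l_2}}&&
\phantom{\scriptstyle\overline{l_3}}\big\downarrow{\scriptstyle\overline{l_3}}&&\\[4pt]
P_4&&P_5&&P_2&&P_3&&
\end{array}
\]
\caption{The branch for the blocks $\{0,1\}$, $\{2,3\}$, $\{4,5\}$, with its root
at the left. The proofs $P_4$, $P_2$ and $P_0$ can resolve only on $l_5$, $l_3$
and $l_1$, respectively. The proofs $P_5$ and $P_3$ are single clauses.}
\label{fig:branch}
\end{figure}

\subsection{From regWRTI to DLL-L-UP}\label{sec:converse}

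For the converse, we show that each input proof in a refutation is the first row
of a table.

\begin{thm}\label{thm:converse}
If $F$ has a regWRTI refutation of size $s$, then some execution of the
non-greedy $\DLLUP(F,\varnothing)$ returns \UNSAT{} after fewer than $s$ recursive
calls.
\end{thm}

\begin{proof}
The algorithm traverses the refutation from left to right, so that its assignment
at a node $v$ is $\alpha_v$. This never satisfies $F$, which is unsatisfiable. At
a node that is not input-derived, it branches according to the edge labels. We
show by induction along the traversal that, on reaching an input-derived node
$v$, it can return \UNSAT{} with all clauses of the subtree $P$ at $v$ in its
formula. This makes at most one call per node, and the call at the root is not
recursive, so the bound follows.

Let $\alpha=\alpha_v$. Write the leaves of $P$ as $R_0,\dots,R_m$, where $K_0=R_0$
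and $K_b$ is the resolvent of $K_{b-1}\ni\overline{l_b}$ and $R_b\ni l_b$. By
regularity, \eqref{eq:fresh} holds, so $\beta=\alpha\cup\{l_1,\dots,l_m\}$ is an
assignment. By Lemma~\ref{lem:false},
\begin{equation}\label{eq:trail}
\alpha\cup\{l_j:j>b\}\ \text{ falsifies $K_b$ and, if $b>0$, also }R_b\setminus\{l_b\}.
\end{equation}

We first check that all $R_b$ are in the current formula. Under $\beta$, no $K_b$
has a true literal, and for $b>0$ the only true literal of $R_b$ is $l_b$. So no
leaf of $P$ repeats the clause of an earlier node of $P$. Each $R_b$ is therefore
in $F$ or occurs in an input proof to the left of $P$, and the induction
hypothesis applies.

If $R_0=\Box$, then $m=0$ and the call returns at once. Otherwise choose any
$l_0\in R_0$. Define $G$ by the edges $l_0\to\Box$ and $\overline{l_0}\to\Box$, and
$\overline t\to l_b$ for all $0\le b\le m$ and $t\in R_b\setminus\{l_b\}$. Its
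implied nodes are $l_0,\dots,l_m$, with reasons $R_0,\dots,R_m$. By
\eqref{eq:trail}, each predecessor of $l_b$ is in $\alpha$ or is some $l_j$ with
$j>b$, and $\overline{l_0}\in\beta$. Hence $G$ is acyclic, its leaves lie in
$\alpha$, and $l_0$ is its only literal node outside $\beta$. With
\eqref{eq:fresh}, this gives conditions (a), (b) and~(d) of
Definition~\ref{def:graph}. For~(c), if $b>0$ then $\overline{l_b}\in K_{b-1}$, so
$\overline{l_b}\in R_a$ for some $a<b$, and $l_b$ has an edge to $l_a$ or to
$\Box$.

Indices decrease along the edges of $G$. So by Lemma~\ref{lem:closed}, the sets
$L_0\subset\dots\subset L_m$ define a decomposition with $k=1$. Its learnable
clauses are $K(0,0),\dots,K(0,m)$, and by Lemma~\ref{lem:table} these are
$K_0,\dots,K_m$. The algorithm learns them and returns \UNSAT.
\end{proof}

Both translations can be carried out in polynomial time. The second uses only
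decompositions with $k=1$, so we also recover the observation of \cite{BHJ08}
that these suffice for the non-greedy algorithm.

\begin{rem}\label{rem:d}
Dropping condition~(d) would turn Theorem~\ref{thm:forward} into a claim that
\cite[Section~3]{BHJ08} leaves open, namely that regWRTI simulates regular
resolution trees with arbitrary lemmas. Without~(d), the algorithm could follow
such a tree all the way to its leaves. At a leaf $v$, take the longest path from
$v$ toward the root in which each node is the right child of the next. The clauses
on it come from the clause at $v$ by successive resolutions with left siblings,
which have been learned by then. The graph in the last proof, whose implied nodes
are now assigned, makes all of them learnable. Every node lies on such a path, so
each lemma would be learned before its use.
\end{rem}

\end{document}
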